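# SGD with shuffling: acceleration from a single shuffle

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that SGD can gain a polynomial factor by shuffling its data once and never again. The setting is least squares in the interpolation regime, with unit-norm data, a constant step size and no momentum. First, for every data matrix, SingleShuffle halves the error within $O(\kappa\sqrt p\log n)$ epochs with high probability. Here $\kappa$ is the condition number and $p\in[1/(1+\kappa),1]$ measures the share of slow eigendirections. When the Gram matrix has bounded norm, random reshuffling, with-replacement SGD and gradient descent all need $\Omega(\kappa)$ epochs at every constant step size. Second, we prove a matching lower bound for data with generic eigenvectors. In particular, the complexity of SingleShuffle on Gaussian data is $\Theta(\kappa^{3/4})$. Third, for small $p$, SingleShuffle is strictly the fastest of the four methods even at a common step size, as Yun, Sra and Jadbabaie observed in experiments.

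## 1 Introduction

Many learning problems minimize a finite sum
$$F(x)=\frac1n\sum_{i=1}^n f_i(x),\qquad x\in\mathbb R^d,$$
by repeating the update $x\leftarrow x-\eta\nabla f_i(x)$. A block of $n$ updates is an *epoch*. Three rules for choosing $i$ are common. SGD draws each index independently. RandomShuffle follows a fresh random permutation in each epoch. SingleShuffle draws one random permutation and keeps it.

Worst-case theory treats SingleShuffle as a cheap substitute for RandomShuffle. Yet Yun, Sra and Jadbabaie [28] found that on overparameterized regression with random data it is usually faster than RandomShuffle, SGD and gradient descent (GD). They asked whether such an advantage can be proved. We prove that it can, and that it grows polynomially with the condition number.

### 1.1 What is known so far?

Table 1 collects the results for our setting. The data have Gram matrix $G$, with extreme nonzero eigenvalues $\lambda\le\Lambda$, and $\kappa=\Lambda/\lambda$.

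**Table 1.** Epochs needed to halve the error with the best constant step size. Bounds for SingleShuffle hold with high probability.

| Data | Method | Epochs | Reference |
|---|---|---|---|
| arbitrary | SGD | $O(1+1/\lambda)$ | [21] |
| arbitrary | any fixed order | $O(\kappa\log n)$ | [14, 15] |
| arbitrary | RandomShuffle, or the best fixed order | $O(\kappa)$ | [15] |
| arbitrary | SingleShuffle | $O(\kappa\sqrt p\log n)$ | **Theorem 1** |
| arbitrary | RandomShuffle | $\Omega(\kappa/\Lambda^2)$ | **Theorem 2** |
| generic, $r$ slow directions | SingleShuffle | $\Theta(\kappa\sqrt{r/n})$ | **Theorem 3** |
| Gaussian | SingleShuffle | $\Theta(\kappa^{3/4})$ | **Corollary 3** |
| Gaussian | RandomShuffle, SGD, GD | $\Omega(\kappa)$ | **Corollary 3** |

**Worst-case rates.** Ahn, Yun and Sra [1] prove the rate $\tilde O(1/(nK^2))$ after $K$ epochs for both shuffling methods on strongly convex sums; see also [12, 13]. On noisy quadratics, RandomShuffle has the better worst case [1, 19]. On ill-conditioned problems, neither beats SGD in the worst case until $K$ is large [20]. Z. Liu [10] shows that the guarantee of RandomShuffle for smooth convex sums is never worse than that of SGD.

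**Matrix inequalities.** Recht and Ré [17] proposed to compare sampling rules through a noncommutative AM–GM inequality, which turned out to be false [3, 8]. Yun, Sra and Jadbabaie [28] conjectured a small-step version that also ranks SingleShuffle ahead of RandomShuffle. Peng [16] refuted that ranking and proved the comparison between RandomShuffle and GD. X. Liu [9] found the optimal step-size scale for the latter.

**Over-relaxation.** On least squares, SGD with a fixed order is the relaxed Kaczmarz method, or equivalently successive over-relaxation (SOR) applied to $G$ [2]. Young [26] proved that SOR has asymptotic complexity $O(\sqrt\kappa)$ for consistently ordered matrices. This extends to matrices with nonpositive off-diagonal entries [6], and to further matrices under a condition on their triangular part [5]. Oswald and Zhou [15] study random orders for general matrices. Their bounds are linear in $\kappa$, and they call for tools finer than the norm of the triangular part.

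**Other related works.** Cyclic updates can beat random ones on particular classes of problems [4, 27]. They can also be much slower, in every order, when $\Lambda$ is of order $n$ [22].

### 1.2 Limitations of earlier results

- The general bounds for SingleShuffle control one epoch at a time. They cannot detect a benefit from *repeating* an order. The need to bound powers of the epoch matrix is noted in [1, Appendix F].
- The classical acceleration theorems need structure that data matrices rarely have. To our knowledge, no bound of order $o(\kappa)$ was known for Gaussian data.

### 1.3 Summary of our contributions

- Theorem 1 shows that SingleShuffle with step size $\eta$ behaves like a method with step size $2\eta/(2-\eta)$, up to an explicit threshold. This gives $O(\kappa\sqrt p\log n)$ epochs for every data matrix, which can be as small as $O(\sqrt\kappa\log n)$.
- Theorem 2 shows that the other three methods do not accelerate when $\Lambda=O(1)$. Corollary 2 compares all four at the same step size. Proposition 1 shows that the one shuffle is needed.
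- Theorem 3 determines the complexity up to constants for generic eigenvectors. Corollary 3 derives the exponent $3/4$ for Gaussian data.

## 2 Problem setup and notation

Let $n\ge2$ and $f_i(x)=\frac12(a_i^\top x-b_i)^2$ with $\|a_i\|=1$. Other row norms are covered by the step sizes $\eta/\|a_i\|^2$. Let $A$ have rows $a_i^\top$, and put $G=AA^\top$. Since $G$ has unit diagonal, $\Lambda\ge1$. Norms are Euclidean or spectral unless marked otherwise. The letters $C,c$ denote positive constants that may change from line to line.

**Assumption 1 (Interpolation).** The system $Ax=b$ has a solution.

We translate the solution nearest to the initial point to the origin. Then $b=0$, and all iterates lie in the row space $\mathcal R$ of $A$. Let $x_k$ be the iterate after $k$ epochs. An epoch in the order $\sigma$ applies
$$S_\sigma=(I-\eta a_{\sigma(n)}a_{\sigma(n)}^\top)\cdots(I-\eta a_{\sigma(1)}a_{\sigma(1)}^\top)\big|_{\mathcal R}.$$
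An epoch of GD applies $I-\eta A^\top A$.

For $\eta\notin(0,2)$, no component step decreases $\|x\|$. So, except for GD, we take $\eta\in(0,2)$, and we write
$$\theta=\frac1\eta-\frac12\in(0,\infty).$$

**Measures of convergence.** The *halving time* $K(\eta)$ of a method is the least $K$ such that $\mathbb E\|x_K\|\le\frac12\|x_0\|$ for all $x_0\in\mathcal R$. Its *convergence factor* is $\rho(\eta)=\sup_{x_0}\limsup_k(\mathbb E\|x_k\|)^{1/k}$. The subscripts RS, SGD and GD name the method.

For SingleShuffle we condition on $\sigma$ and write $K_\sigma$ and $\rho_\sigma$. Thus $\rho_\sigma$ is the spectral radius of $S_\sigma$, and $K_\sigma\lceil\log_2(1/\varepsilon)\rceil$ epochs give relative error $\varepsilon$.

**The share of slow directions.** Define
$$p=\max_i\ \lambda\,[(G+\lambda I)^{-1}]_{ii}.$$
The average of these diagonal entries is a smoothed fraction of the eigenvalues of $G$ that are $O(\lambda)$. The matrix $\lambda(G+\lambda I)^{-1}$ has trace at least $1/2$ and spectrum in $[1/(1+\kappa),1]$. Hence
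$$\max\Big\{\frac1{2n},\frac1{1+\kappa}\Big\}\le p\le1.\tag{2.1}$$

## 3 Acceleration of SingleShuffle for arbitrary data

**Theorem 1 (Arbitrary data).** *Let $\delta\in(0,1/2]$ and $\theta_0=C\Lambda\sqrt p\log(n/\delta)$, where $C$ is a sufficiently large absolute constant. With probability at least $1-\delta$ over $\sigma$, every step size with $\theta\ge\theta_0$ satisfies*
$$\frac{\theta}{2\lambda}\le K_\sigma(\eta)\le\frac{32\,\theta}{\lambda},\qquad 1-\rho_\sigma(\eta)\ge\frac{\lambda}{\theta+8\theta_0}.\tag{3.1}$$
*In particular, the step size $\eta=2/(1+2\theta_0)$ gives $K_\sigma=O(\kappa\sqrt p\log(n/\delta))$.*

**Proof:** Sketched in Section 6.1 and completed in Appendices A and B. ∎

**When is $p$ small?** If $G$ is invertible, then $1/(G^{-1})_{ii}$ is the squared distance from $a_i$ to the span of the other rows. If all these distances are at least $\Delta$, then $p\le\lambda/\Delta^2$. For $\Lambda=O(1)$ and $\Delta=\Omega(1)$ we obtain $O(\sqrt\kappa\log n)$ epochs, which is Nesterov's rate up to the logarithm.

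On the other hand, $p\ge1-d/n$. So the gain belongs to overparameterized or nearly square problems. The advantage observed in [28] was also strongest for $d>n$.

**Remark 1 (Linear solvers).** Every positive semidefinite matrix with unit diagonal is a Gram matrix. Theorem 1 therefore applies, in the energy seminorm, to SOR on every consistent positive semidefinite system after diagonal scaling and one random permutation. This includes the dual of ridge regression with arbitrary labels.

The speedup persists locally for nonconvex models.

**Corollary 1 (Nonconvex components).** *Let $f_i=h_i^2/2$, where the $h_i$ are $C^1$ near a common zero $x^*$ and have linearly independent gradients there. Use a fixed order $\sigma$ and step sizes $\eta/\|\nabla h_i(x)\|^2$. Let $K=K_\sigma(\eta)$ for the data $a_i=\nabla h_i(x^*)/\|\nabla h_i(x^*)\|$. From every $x_0$ close enough to $x^*$, the iterates converge to a global minimizer and $F(x_{jK})=O((4/9)^j)$.*

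**Proof:** Given in Appendix B.3. ∎

Could a step size close to $2$ accelerate the other methods as well?

## 4 Why one should shuffle exactly once

**Theorem 2 (Lower bounds).** *The following hold for every data matrix and every step size.*

1. *$K_{\rm SGD}\ge1/(4\lambda)$ and $K_{\rm GD}\ge\kappa/4$. Both methods have $1-\rho\le\eta\lambda$.*
2. *$K_{\rm RS}\ge c/(\Lambda\lambda)$ and $1-\rho_{\rm RS}\le C\Lambda\lambda$, with absolute constants.*
3. *If $\lambda\le\min\{\theta,1/2\}$, then $1-\rho_{\rm RS}\le\frac\lambda\theta\big(1-\frac{\eta^2}{120\Lambda}\big)$.*

**Proof:** Sketched in Section 6.2 and completed in Appendix C. ∎

For $\Lambda=O(1)$, SingleShuffle therefore beats all three methods by a factor $\Omega(1/(\sqrt p\log n))$, however their constant step sizes are tuned. It also wins without tuning.

**Corollary 2 (Common step size).** *On the event of Theorem 1, every $\eta$ with $\eta(2-\eta)\ge2000\Lambda\theta_0$ satisfies*
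$$\rho_\sigma(\eta)<\min\{\rho_{\rm RS}(\eta),\ \rho_{\rm SGD}(\eta),\ \rho_{\rm GD}(\eta)\}.$$

Repeating an arbitrary order is not enough.

**Proposition 1 (The shuffle is needed).** *For every $n\ge8$ there are data with $\Lambda\le4/3$, $\lambda=1/n$ and $p\le2/n$ on which the unshuffled order has halving time at least $n/32$ at every step size.*

Both statements are proved in Appendix C. On the data of Proposition 1, never shuffling costs $\Omega(n)$ epochs, and so does shuffling in every epoch. Shuffling once costs $O(\sqrt n\log n)$.

It remains to ask whether the factor $\sqrt p$ is the true one.

## 5 Tight bounds for generic data

**Theorem 3 (Generic eigenvectors).** *Fix $M\ge1$. Let $0<\lambda_1\le\dots\le\lambda_n\le M$ satisfy $\frac1n\sum_j\lambda_j=1$ and $\frac1n\sum_j(\lambda_j-1)^2\ge1/M$. Put*
$$D=\operatorname{diag}(\lambda_1,\dots,\lambda_n),\qquad r=\sum_j\lambda_1/\lambda_j.$$
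*Let $U$ be a Haar orthogonal matrix, and obtain the data by normalizing vectors with Gram matrix $UDU^\top$.*

*With probability at least $1-Ce^{-c\min\{r,\sqrt n\}}$ over $U$ and $\sigma$, we have $\Lambda\asymp1$, $\lambda\asymp\lambda_1$ and*
$$\min_\eta K_\sigma(\eta)\asymp\kappa\sqrt{r/n}.$$
*On the same event, (3.1) and Corollary 2 hold with $\theta_0=C\sqrt{r/n}$. All constants depend only on $M$.*

**Proof:** Sketched in Section 6.3 and completed in Appendix D. ∎

**Corollary 3 (Gaussian data).** *Let the $a_i$ be independent normalized standard Gaussian vectors in dimension $d=n+m$, where $1\le m\le n/2$. With probability tending to one as $m\to\infty$, uniformly in $n$, we have $\kappa\asymp(n/m)^2$ and*
$$\min_\eta K_\sigma(\eta)\asymp\kappa^{3/4},\qquad \min_\eta\min\{K_{\rm RS},K_{\rm SGD},K_{\rm GD}\}\ge c\kappa.$$
*The upper bound is attained at $\eta=2/(1+C\kappa^{-1/4})$.*

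**Proof:** Given in Appendix D.4. ∎

**Remark 2 (Scope).** These results compare sampling rules for the plain constant-step method. Momentum methods reach $O(\sqrt\kappa)$ by other means. There is no conflict with [16, 19, 22], because a gain over RandomShuffle is claimed only under interpolation and when $\Lambda^2\sqrt p$, or its analogue $\sqrt{r/n}$, is small.

## 6 Proof sketches

### 6.1 Proof sketch of Theorem 1

The order enters through the skew-symmetric matrix
$$N_{ij}=\tfrac12\operatorname{sgn}\big(\sigma^{-1}(i)-\sigma^{-1}(j)\big)\,G_{ij}.\tag{6.1}$$
With $x_k=A^\top v_k$, an epoch reads
$$(\theta I+N)(v_k-v_{k+1})=G\,\frac{v_k+v_{k+1}}2.$$
If $N$ were zero, this would be an implicit midpoint step of size $1/\theta$.

Typically $\|N\|$ is not small. However, a random order makes $N$ small *on the slow directions of $G$*. We prove this by generating the order from random bits, which turns $N$ into a matrix martingale. Because the same $N$ acts in every epoch, a Fourier transform in $k$ converts this estimate into a bound on $S_\sigma^K$.

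### 6.2 Proof sketch of Theorem 2

Under reshuffling, the mean iterate evolves by the symmetric matrix $\mathbb ES_\sigma$. It therefore suffices to show that one epoch makes little progress along one slow direction. A leave-one-out coupling gives a bound that is uniform in $\eta$. A variational formula gives the strict gap in part 3.

### 6.3 Proof sketch of Theorem 3

In the eigenbasis of $G$, the entries of $N$ have size about $n^{-1/2}$, and its $k\times k$ corners have norm $O(\sqrt{k/n})$. The second fact gives the upper bound. The first gives the lower bound, through $K_\sigma\ge\frac12\|G^{-1/2}NG^{-1/2}\|$.

## 7 Conclusion and future work

One shuffle can accelerate plain SGD, and reshuffling removes the acceleration. For generic data, the gain is the inverse square root of the share of slow directions. Three questions remain.

- (*Adaptive step sizes*) Can the rate be reached without an estimate of $\Lambda\sqrt p$?
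- (*Other costs*) Corollary 1 is local. Does a global speedup hold for a natural nonquadratic class?
- (*The logarithm*) Theorem 3 has no factor $\log n$. What is the best dependence on $n$ in Theorem 1?

## References

1. K. Ahn, C. Yun, S. Sra. SGD with shuffling: optimal rates without component convexity and large epoch requirements. NeurIPS, 2020.
2. Å. Björck, T. Elfving. Accelerated projection methods for computing pseudoinverse solutions of systems of linear equations. BIT, 1979.
3. C. De Sa. Random reshuffling is not always better. NeurIPS, 2020.
4. M. Gürbüzbalaban, A. Ozdaglar, P. Parrilo, N. D. Vanli. When cyclic coordinate descent outperforms randomized coordinate descent. NeurIPS, 2017.
5. W. Hackbusch. *Iterative Solution of Large Sparse Systems of Equations.* Springer, 1994.
6. W. Kahan. *Gauss–Seidel methods of solving large systems of linear equations.* PhD thesis, Toronto, 1958.
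7. T. Komorowski, C. Landim, S. Olla. *Fluctuations in Markov Processes.* Springer, 2012.
8. Z. Lai, L.-H. Lim. Recht–Ré noncommutative arithmetic-geometric mean conjecture is false. ICML, 2020.
9. X. Liu. Why and when does random reshuffling beat SGD? arXiv:2612.12053.
10. Z. Liu. Random reshuffling dominates stochastic gradient descent. COLT, 2026.
11. E. Meckes. *The Random Matrix Theory of the Classical Compact Groups.* Cambridge, 2019.
12. K. Mishchenko, A. Khaled, P. Richtárik. Random reshuffling: simple analysis with vast improvements. NeurIPS, 2020.
13. D. Nagaraj, P. Jain, P. Netrapalli. SGD without replacement: sharper rates for general smooth convex functions. ICML, 2019.
14. P. Oswald. On the convergence rate of SOR: a worst case estimate. Computing, 1994.
15. P. Oswald, W. Zhou. Random reordering in SOR-type methods. Numer. Math., 2017.
16. B. Peng. A resolution of the SS–RS–GD inequalities. arXiv:2607.22620.
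17. B. Recht, C. Ré. Toward a noncommutative arithmetic-geometric mean inequality. COLT, 2012.
18. M. Rudelson, R. Vershynin. Smallest singular value of a random rectangular matrix. Comm. Pure Appl. Math., 2009.
19. I. Safran, O. Shamir. How good is SGD with random shuffling? COLT, 2020.
20. I. Safran, O. Shamir. Random shuffling beats SGD only after many epochs on ill-conditioned problems. NeurIPS, 2021.
21. T. Strohmer, R. Vershynin. A randomized Kaczmarz algorithm with exponential convergence. J. Fourier Anal. Appl., 2009.
22. R. Sun, Y. Ye. Worst-case complexity of cyclic coordinate descent: $O(n^2)$ gap with randomized version. Math. Program., 2021.
23. S. Szarek. Condition numbers of random matrices. J. Complexity, 1991.
24. J. Tropp. Freedman's inequality for matrix martingales. Electron. Commun. Probab., 2011.
25. D. Wei. Diffusion and mixing in fluid flow via the resolvent estimate. Sci. China Math., 2021.
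26. D. Young. Iterative methods for solving partial difference equations of elliptic type. Trans. AMS, 1954.
27. R. Yu, J. Diakonikolas. Tight convergence bounds for the classical Kaczmarz method. arXiv:2609.32034.
28. C. Yun, S. Sra, A. Jadbabaie. Can single-shuffle SGD be better than reshuffling SGD and GD? arXiv:2103.07079; COLT open problem, 2021.

## A Analysis of a fixed order

### A.1 The update over one epoch

Fix $\sigma$ and $\eta\in(0,2)$. Write $S=S_\sigma$, and let $N$ be as in (6.1). For $v\in\mathbb C^n$, put $\|v\|_G=(v^*Gv)^{1/2}=\|A^\top v\|$. The identities in this subsection are classical in the theory of SOR [5, 15].

Start an epoch at $x$, and let $w_ia_i$ be the vector subtracted when $i$ is visited. Then
$$w_i/\eta=a_i^\top x-\sum_{j\text{ before }i}G_{ij}w_j.$$
The matrix with entries $G_{ij}\mathbf 1[j\text{ before }i]$ equals $(G-I)/2+N$. Hence
$$Sx=x-A^\top w,\qquad(\theta I+\tfrac12G+N)w=Ax.\tag{A.1}$$
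Since $w^\top Nw=0$, it follows that
$$(\theta I+N)w=A\,\frac{x+Sx}2,\qquad\|x\|^2-\|Sx\|^2=2\theta\|w\|^2.\tag{A.2}$$
If $x\in\mathcal R$ is nonzero, then $w\ne0$. So $\|S\|<1$.

Let $\mathcal V=(\theta I+N)^{-1}\operatorname{range}(A)$, and let $\mathcal V_{\mathbb C}$ be its complexification. By (A.2), $w\in\mathcal V$. If $v\in\mathcal V$ and $A^\top v=0$, then $\theta\|v\|^2=v^\top(\theta I+N)v=0$. Comparing dimensions, we see that $A^\top:\mathcal V\to\mathcal R$ is a bijection.

### A.2 A lower bound

**Lemma 1.** *We have $K_\sigma\ge\theta/(2\lambda)$. If $G$ is invertible, then also $K_\sigma\ge|v^*Nv|/(2\|v\|_G^2)$ for every nonzero $v\in\mathbb C^n$.*

*Proof.* First, $\|(I-S)^{-1}\|\le\sum_{k\ge0}\|S^k\|\le2K_\sigma$.

Take $v\in\mathcal V_{\mathbb C}$, and set $x=A^\top v$ and $y=(I-S)^{-1}x$. By the bijection, the vector $w$ of the epoch started at $y$ is $v$. Thus (A.1) gives
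$$\big|v^*(\theta I+\tfrac12G+N)v\big|=|v^*Ay|=|x^*y|\le2K_\sigma\|v\|_G^2.$$
The term $v^*Nv$ is imaginary and the other two are real. If $G$ is invertible, then $\mathcal V_{\mathbb C}=\mathbb C^n$, which gives the second claim.

For the first claim, let $x$ be a unit vector with $A^\top Ax=\lambda x$. Then $1=v^\top Ax\le\sqrt\lambda\|v\|$, so the real part is at least $\theta/\lambda$. ∎

### A.3 An upper bound for balanced orders

Call $\sigma$ *$\theta_0$-balanced* if $\theta_0\ge\sqrt{\lambda\Lambda}$ and
$$|v^*Nv|\le\theta_0\|v\|\big(\|v\|^2+\|v\|_G^2/\lambda\big)^{1/2}\quad\text{for all }v\in\mathbb C^n.\tag{A.3}$$
This property does not involve the step size.

**Lemma 2.** *If $\sigma$ is $\theta_0$-balanced, then (3.1) holds for all $\theta\ge\theta_0$.*

*Proof.* The lower bound on $K_\sigma$ is Lemma 1. Put $t=\theta_0/\theta\le1$.

**Step 1: controlling the kernel of $G$.** Let $v\in\mathcal V$ be a unit vector, and put $\gamma=\|v\|_G^2/\lambda$. Write $v=y+z$ with $z\in\ker G$ and $y\perp\ker G$. Then $\|y\|^2\le\gamma$.

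From $z^\top(\theta I+N)v=0$ we get $\theta\|z\|^2=-z^\top Ny$. The unit vector $z+\mathrm iy$ satisfies $(z+\mathrm iy)^*N(z+\mathrm iy)=2\mathrm i\,z^\top Ny$. Applying (A.3) to it gives
$$1-\gamma\le\|z\|^2\le\frac t2\sqrt{1+\gamma}\le\frac t2+\frac{t\gamma}4.$$
So $1/\gamma\le(4+t)/(4-2t)\le1+2t$. This extends to $\mathcal V_{\mathbb C}$ by taking real and imaginary parts. Together with (A.3), it shows that every $v\in\mathcal V_{\mathbb C}$ satisfies
$$\lambda\|v\|^2\le(1+2t)\|v\|_G^2,\qquad|v^*Nv|\le\frac{2\theta_0}{\sqrt\lambda}\|v\|\,\|v\|_G.\tag{A.4}$$

**Step 2: the spectral radius.** Let $\zeta$ be an eigenvalue of $S$ with eigenvector $A^\top v$, where $v\in\mathcal V_{\mathbb C}$ is a unit vector. By (A.2),
$$(1-\zeta)(\theta I+N)v=\tfrac12(1+\zeta)Gv.$$
Put $g=v^*Gv$ and $\mathrm i\nu=v^*Nv$. Then $\zeta=(\theta+\mathrm i\nu-g/2)/(\theta+\mathrm i\nu+g/2)$, so
$$\frac1{1-|\zeta|}\le\frac2{1-|\zeta|^2}=\frac\theta g+1+\frac g{4\theta}+\frac{\nu^2}{\theta g}.$$
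By (A.4) and $\theta_0\ge\sqrt{\lambda\Lambda}$, the four terms are at most $(\theta+2\theta_0)/\lambda$, $\theta_0/\lambda$, $\theta_0/(4\lambda)$ and $4\theta_0/\lambda$. This proves the bound on $\rho_\sigma$.

**Step 3: the halving time.** Since $S$ need not be normal, Step 2 does not bound its powers. We use Parseval's identity, in the spirit of the Gearhart–Prüss argument in [25].

Let $\|x_0\|=1$ and $T=\theta/\lambda\ge1$. Write $x_k=A^\top v_k$ with $v_k\in\mathcal V$, and put
$$w_k=v_k-v_{k+1},\qquad\bar v_k=\frac{v_k+v_{k+1}}2,\qquad X=\sum_{k\ge0}\|\bar v_k\|_G^2.$$
These sequences decay geometrically, so $X$ is finite. By (A.2), $G\bar v_k=(\theta I+N)w_k$ and $\sum_{k\ge0}\|w_k\|^2=1/(2\theta)$. By (A.4), $\|v_0\|^2\le3/\lambda$. The terms $\bar v_k^\top w_k$ telescope, so
$$X=\frac\theta2\|v_0\|^2+\sum_{k\ge0}\bar v_k^\top Nw_k\le\frac{3T}2+\sum_{k\ge0}\bar v_k^\top Nw_k.\tag{A.5}$$

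Extend the sequences to $k<0$ by setting $v_k=q^{-k}v_0$, where $q=(6T-1)/(6T+1)$. For $k<0$, both $\bar v_k$ and $w_k$ are multiples of $v_0$, so $\bar v_k^\top Nw_k=0$. Summing geometric series gives
$$\sum_{k<0}\|\bar v_k\|_G^2=\frac{1+q}{4(1-q)}=\frac{3T}2,\qquad\sum_{k<0}\|w_k\|^2=\frac{1-q}{1+q}\|v_0\|^2\le\frac1{2\theta}.$$

For $|\zeta|=1$, let $\hat v=\sum_{k\in\mathbb Z}\zeta^{-k}v_k\in\mathcal V_{\mathbb C}$. The transforms of $\bar v$ and $w$ are $\frac{1+\zeta}2\hat v$ and $(1-\zeta)\hat v$. Integrate over the unit circle with normalized measure. Parseval's identity, (A.4) and Cauchy–Schwarz give
$$\Big|\sum_{k\in\mathbb Z}\bar v_k^\top Nw_k\Big|\le\int\frac{|1+\zeta|\,|1-\zeta|}2\,|\hat v^*N\hat v|\le\frac{2\theta}{\sqrt\lambda}\Big(X+\frac{3T}2\Big)^{1/2}\theta^{-1/2}.$$
With $Y=X/T+3/2$, inequality (A.5) becomes $Y\le3+2\sqrt Y$. Hence $Y\le9$ and $X\le15T/2$.

Finally, $\|x_k\|$ is nonincreasing. By the parallelogram law and $\Lambda/\theta\le T$,
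$$K\|x_K\|^2\le\sum_{k\ge0}\frac{\|x_k\|^2+\|x_{k+1}\|^2}2=X+\frac14\sum_{k\ge0}\|w_k\|_G^2\le\frac{15T}2+\frac\Lambda{8\theta}\le\frac{61T}8.$$
So $\|x_K\|\le1/2$ for $K=\lceil61T/2\rceil\le32T$. ∎

## B A random order is balanced (Proofs of Theorem 1 and Corollary 1)

### B.1 Compressions of the skew part

We use the following case of [24, Theorem 2.3]. Let $\epsilon_1,\epsilon_2,\dots$ be finitely many independent uniform signs. Let $Y_t$ be Hermitian $n\times n$ matrices, with $Y_t$ determined by $\epsilon_1,\dots,\epsilon_{t-1}$. Then
$$\mathbb P\Big(\Big\|\sum_t\epsilon_tY_t\Big\|\ge s\ \text{ and }\ \Big\|\sum_tY_t^2\Big\|\le V\Big)\le2ne^{-s^2/(2V)}.\tag{B.1}$$

**Lemma 3.** *Let $\Phi$ be a fixed real symmetric matrix that commutes with $G$. Suppose that $\|\Phi\|\le1$ and $\|\Phi e_i\|^2\le\ell$ for all $i$. Then, for $\delta\in(0,1/2]$, with probability at least $1-\delta$,*
$$\|\Phi N\Phi\|\le C\Lambda\sqrt\ell\,\log(n/\delta).$$

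*Proof.* **Martingale representation.** Give each index $i$ an infinite string of independent uniform signs $\epsilon_i^1,\epsilon_i^2,\dots$. Sorting the strings lexicographically produces a uniform order. Let $\tau_{ij}$ be the first position at which strings $i$ and $j$ differ. For fixed $i$, the variables $(\tau_{ij})_{j\ne i}$ are independent, and $\mathbb P(\tau_{ij}\ge k)=2^{1-k}$.

Let $G_k$ have zero diagonal and off-diagonal entries $G_{ij}\mathbf 1[\tau_{ij}\ge k]$. It depends only on the first $k-1$ signs of each string. The matrix $G_k+I$ is a block-diagonal part of $G$, so $0\preceq G_k+I\preceq\Lambda I$ and $\|G_k\|\le\Lambda$.

Let $J=\lceil\log_2(2n^2/\delta)\rceil$. With probability at least $1-\delta/4$, all $\tau_{ij}$ are at most $J$. On that event, comparing entries shows that
$$N=\frac14\sum_{k=1}^J(E_kG_k-G_kE_k),\qquad E_k=\operatorname{diag}(\epsilon_1^k,\dots,\epsilon_n^k).$$
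Put $y_i=\Phi e_i$, $z_{ki}=\Phi G_ke_i$ and $Y_{ki}=\mathrm i\,(y_iz_{ki}^\top-z_{ki}y_i^\top)$. Then
$$4\mathrm i\,\Phi N\Phi=\sum_{k\le J}\sum_i\epsilon_i^kY_{ki}.$$
The right side has the form required in (B.1) when the signs are revealed in order of increasing $k$.

**The quadratic variation.** The inequality $(B-B^\top)(B-B^\top)^\top\preceq2BB^\top+2B^\top B$ gives
$$Y_{ki}^2\preceq2\|z_{ki}\|^2y_iy_i^\top+2\ell\,z_{ki}z_{ki}^\top.$$
Also $\sum_iy_iy_i^\top=\Phi^2$ and $\sum_iz_{ki}z_{ki}^\top=\Phi G_k^2\Phi$. Hence
$$\Big\|\sum_{k,i}Y_{ki}^2\Big\|\le2\max_iZ_i^2+2\ell J\Lambda^2,\qquad Z_i=\Big(\sum_{k\le J}\|z_{ki}\|^2\Big)^{1/2}.\tag{B.2}$$

**Bounding $Z_i$.** The vector $z_{ki}=\sum_{j\ne i}\mathbf 1[\tau_{ij}\ge k]\,G_{ij}y_j$ is a sum of independent terms. Since $\Phi$ commutes with $G$, its mean is $2^{1-k}(G-I)y_i$. Moreover, $\sum_jG_{ij}^2=(G^2)_{ii}\le\Lambda$. Therefore
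$$\mathbb EZ_i^2\le\sum_{k\ge1}\big(4^{1-k}\Lambda^2\ell+2^{1-k}\Lambda\ell\big)\le4\Lambda^2\ell.$$

Replacing $\tau=\tau_{ij}$ by an independent copy $\tau'$ changes $Z_i$ by at most $c_j|\tau-\tau'|^{1/2}$, where $c_j=|G_{ij}|\sqrt\ell$. From $\mathbb P(|\tau-\tau'|>s)\le\frac43\,2^{-s}$ we get $\mathbb E|\tau-\tau'|^l\le2^l\,l!$ for all integers $l\ge0$.

Let $d_j$ be the increments of the Doob martingale of $Z_i$ as the $\tau_{ij}$ are revealed. Jensen's inequality and the symmetry between $\tau$ and $\tau'$ give
$$\mathbb E[e^{sd_j}\mid\text{past}]\le\mathbb E\cosh\big(sc_j|\tau-\tau'|^{1/2}\big)\le\sum_{l\ge0}\frac{(2s^2c_j^2)^l\,l!}{(2l)!}\le e^{s^2c_j^2}.$$
Thus $\mathbb Ee^{s(Z_i-\mathbb EZ_i)}\le e^{s^2\Lambda\ell}$. By Chernoff's bound and a union bound, with probability at least $1-\delta/4$,
$$\max_iZ_i\le2\Lambda\sqrt\ell+2\sqrt{\Lambda\ell\log(4n/\delta)}.$$

On this event, the right side of (B.2) is at most $V=C\Lambda^2\ell\log(n/\delta)$. Applying (B.1) with $s=\sqrt{2V\log(4n/\delta)}$ finishes the proof. ∎

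### B.2 Proof of Theorem 1

For each power of two $s\in[1,4n]$, let $\Phi_s=(I+G/(s\lambda))^{-1/2}$. Then
$$\|\Phi_se_i\|^2=s\lambda\,[(G+s\lambda I)^{-1}]_{ii}\le sp.$$
Apply Lemma 3 to these matrices and to $\Phi=I$, and take a union bound. With probability at least $1-\delta$,
$$\|N\|\le B\quad\text{and}\quad\|\Phi_sN\Phi_s\|\le B\sqrt{sp}\ \text{ for all such }s,\qquad B=C\Lambda\log(n/\delta).$$

Let $v\in\mathbb C^n$ be a unit vector, and put $g=1+\|v\|_G^2/\lambda$. If $g\ge2n$, then $pg\ge1$ by (2.1), so $|v^*Nv|\le B\sqrt{pg}$. Otherwise, choose $s\in[g,2g]$ to get
$$|v^*Nv|\le B\sqrt{sp}\,\|\Phi_s^{-1}v\|^2\le3B\sqrt{pg}.$$
So (A.3) holds with $\theta_0=3B\sqrt p$.

By (2.1), $\Lambda\sqrt p\ge\sqrt{\lambda\Lambda/2}$. Hence $\theta_0\ge\sqrt{\lambda\Lambda}$ once $C\ge1$. The order is $\theta_0$-balanced, and Lemma 2 applies. ∎

### B.3 Proof of Corollary 1

Rescaling $h_i$ does not change the iteration, so assume $\nabla h_i(x^*)=a_i$. Let $h=(h_1,\dots,h_n)$ and $\xi(x)=A^\top G^{-1}h(x)\in\mathcal R$. Then $h_i(x)=a_i^\top\xi(x)$, and $F$ is comparable to $\|\xi\|^2$.

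As $x\to x^*$, a step on component $i$ gives $x^+=x-\eta a_ia_i^\top\xi(x)+o(\|\xi(x)\|)$. Since $h$ is $C^1$,
$$\xi(x^+)=(I-\eta a_ia_i^\top)\xi(x)+o(\|\xi(x)\|).$$
Composing $nK$ steps yields $\xi(x_K)=S_\sigma^K\xi(x_0)+o(\|\xi(x_0)\|)$.

So, from any point of a small ball around $x^*$, a block of $K$ epochs multiplies $\|\xi\|$ by at most $2/3$ and has path length $O(\|\xi\|)$. These lengths form a geometric series. If $x_0$ is close enough to $x^*$, the iterates therefore stay in the ball and converge to a zero of $h$. ∎

## C Lower bounds (Proofs of Theorem 2, Corollary 2 and Proposition 1)

Throughout, $x$ is a unit vector with $A^\top Ax=\lambda x$.

### C.1 Proof of Theorem 2, part 1

Started at $x$, SGD has mean $(1-\eta\lambda/n)^{nk}x$, and GD has iterate $(1-\eta\lambda)^kx$. Bernoulli's inequality gives $1-\rho\le\eta\lambda$ for both. It also gives $K_{\rm SGD}\ge1/(2\eta\lambda)\ge1/(4\lambda)$.

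For GD, $\max\{|1-\eta\lambda|,|1-\eta\Lambda|\}\ge1-2/(\kappa+1)$. So $K_{\rm GD}\ge\kappa/4$. ∎

### C.2 Proof of Theorem 2, part 2

Reversing $\sigma$ transposes $S_\sigma$, so $\mathbb ES_\sigma$ is symmetric. Suppose that
$$x^\top(I-\mathbb ES_\sigma)x\le\gamma.\tag{C.1}$$
Then $\mathbb ES_\sigma$ has an eigenvalue at least $1-\gamma$. If $\gamma<1$, RandomShuffle started at a corresponding unit eigenvector satisfies $\mathbb E\|x_k\|\ge\|\mathbb Ex_k\|\ge(1-\gamma)^k$. Hence $1-\rho_{\rm RS}\le\gamma$ and $K_{\rm RS}\ge1/(2\gamma)$. Both bounds are trivial when $\gamma\ge1$.

We prove (C.1) with $\gamma=C\Lambda\lambda$, by a coupling similar to the one in [13]. Visit each index $i$ at an independent uniform time $t_i\in[0,1]$. Let $x(s)$ be the iterate at time $s$ of the epoch started at $x$. Let $x^{(i)}(s)$ be the iterate when $i$ is skipped.

The process $x^{(i)}$ is independent of $t_i$, and $w_i=\eta\,a_i^\top x^{(i)}(t_i)$. Every step is nonexpansive, so $\|x(s)-x^{(i)}(s)\|\le|w_i|\,\mathbf 1[t_i\le s]$. Define $Q(t)=\mathbb E\sum_iw_i^2\,\mathbf 1[t_i\le t]$. Then
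$$Q(t)=\eta^2\int_0^t\sum_i\mathbb E\big(a_i^\top x^{(i)}(s)\big)^2ds\le8\int_0^t\big(\mathbb E\|Ax(s)\|^2+Q(s)\big)\,ds.$$

Since $\|x(s)\|\le1$,
$$\|x(s)-x\|^2\le2x^\top(x-x(s))=2\sum_{i:\,t_i\le s}w_i\,a_i^\top x\le2\sqrt\lambda\,\|w\|.$$
Thus $\mathbb E\|Ax(s)\|^2\le2\lambda+4\Lambda\sqrt{\lambda Q(1)}$. Grönwall's inequality gives
$$Q(1)\le e^8\big(2\lambda+4\Lambda\sqrt{\lambda Q(1)}\big),$$
so $Q(1)\le C\Lambda^2\lambda$. Finally,
$$x^\top(I-\mathbb ES_\sigma)x=\mathbb E\,w^\top Ax\le\sqrt{\lambda Q(1)}\le C\Lambda\lambda.\qquad∎$$

### C.3 Proof of Theorem 2, part 3

Let $u=Ax/\sqrt\lambda$, $H=\theta I+G/2$ and $\mu=\theta+\lambda/2$. Then $\|u\|=1$, $Gu=\lambda u$ and $Hu=\mu u$. By (A.1),
$$x^\top(I-S_\sigma)x=\lambda\,u^\top(H+N)^{-1}u.$$

We use a variational formula familiar from nonreversible Markov processes [7]. For a real skew-symmetric $B$, the symmetric part of $(I+B)^{-1}$ is $(I+BB^\top)^{-1}$. Hence
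$$\xi^\top(I+B)^{-1}\xi=\min_z\big(\|\xi-Bz\|^2+\|z\|^2\big).$$
Take $B=H^{-1/2}NH^{-1/2}$, $\xi=H^{-1/2}u$ and $z=sH^{1/2}y$. For every scalar $s$ and vector $y$, this gives
$$u^\top(H+N)^{-1}u\le\frac1\mu-\frac{2s}\mu\,u^\top Ny+s^2\Big(\frac{\|Ny\|^2}\theta+y^\top Hy\Big).\tag{C.2}$$

Choose $y_i=(t_i-\frac12)u_i$, with the visiting times of Appendix C.2. Then
$$(Ny)_i=\frac12\sum_{j\ne i}\operatorname{sgn}(t_i-t_j)\,(t_j-\tfrac12)\,G_{ij}u_j.$$
Given $t_i$, the terms are independent. Since $\sum_{j\ne i}G_{ij}u_j=(\lambda-1)u_i$, the conditional mean is $\frac12t_i(1-t_i)(1-\lambda)u_i$. Its square is at most $u_i^2/48$. The conditional variance is at most $\frac1{48}\sum_{j\ne i}G_{ij}^2u_j^2$. Using $(G^2)_{jj}\le\Lambda$ and $H_{ii}=1/\eta$, we obtain
$$\mathbb E\,u^\top Ny=\frac{1-\lambda}{12},\qquad\mathbb E\|Ny\|^2\le\frac\Lambda{48},\qquad\mathbb E\,y^\top Hy=\frac1{12\eta}.$$

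Take expectations in (C.2) and minimize over $s$:
$$\mathbb E\,u^\top(H+N)^{-1}u\le\frac1\mu\Big(1-\frac{(1-\lambda)^2}{3\Lambda\mu/\theta+12\mu/\eta}\Big).$$
The assumption $\lambda\le\min\{\theta,1/2\}$ gives $\theta\le\mu\le\min\{3\theta/2,\,1/\eta\}$. So the inner denominator is at most $30\Lambda/\eta^2$, and its numerator is at least $1/4$. Thus (C.1) holds with $\gamma=\frac\lambda\theta\big(1-\frac{\eta^2}{120\Lambda}\big)$. ∎

### C.4 Proof of Corollary 2

We use only that $\sigma$ is $\theta_0$-balanced. Since $2\theta\eta^2=\eta(2-\eta)\le1$, the hypothesis gives
$$\theta_0\le\frac1{2000},\qquad\frac{\theta_0}\theta\le\frac{\eta^2}{1000\Lambda}.$$
In particular $\lambda\le\theta_0\le\min\{\theta,1/2\}$, so (3.1) and all parts of Theorem 2 apply. It remains to note that
$$\frac\lambda{\theta+8\theta_0}>\frac\lambda{\theta+1/2}=\eta\lambda,\qquad\frac\lambda{\theta+8\theta_0}\ge\frac\lambda\theta\Big(1-\frac{\eta^2}{125\Lambda}\Big)>\frac\lambda\theta\Big(1-\frac{\eta^2}{120\Lambda}\Big).\qquad∎$$

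### C.5 Proof of Proposition 1

Let $P_{jk}=\frac2n\cos\frac{2\pi(j-k)}n$, which defines an orthogonal projection of rank two. Set
$$G=\Lambda(I-P)+\lambda P,\qquad\lambda=\frac1n,\qquad\Lambda=\frac{n-2/n}{n-2}.$$
Then $G$ has unit diagonal, $\Lambda\le4/3$ and $\Lambda-\lambda\ge1$. Also $p\le\frac12\cdot\frac2n+\frac\lambda{\lambda+\Lambda}\le\frac2n$.

The unit vector $v_j=n^{-1/2}e^{2\pi\mathrm ij/n}$ satisfies $Gv=\lambda v$. In the order $1,\dots,n$,
$$|v^*Nv|=\frac{\Lambda-\lambda}{n^2}\sum_{l=1}^{n-1}(n-l)\sin\frac{4\pi l}n=\frac{\Lambda-\lambda}{2n}\cot\frac{2\pi}n\ge\frac1{16}.$$
The last step uses $\tan s\le4s/\pi$ on $[0,\pi/4]$. Lemma 1 now gives $K_\sigma\ge n/32$. ∎

## D Analysis for generic data (Proofs of Theorem 3 and Corollary 3)

### D.1 Preliminaries

Constants may now depend on $M$. We may assume that $r$, and hence $n\ge r$, exceeds a large constant, since otherwise the probability bound is vacuous.

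Write $\tilde G=UDU^\top$ and $G=R\tilde GR$, where $R=\operatorname{diag}(\tilde G_{ii}^{-1/2})$. The law of $\tilde G$ is invariant under permutations, so we take $\sigma$ to be the identity. Changing the sign of a column of $U$ does not change $\tilde G$, so we take $U$ to be Haar on $SO(n)$.

Define $\tilde N$ from $\tilde G$ by (6.1), and put $W=U^\top\tilde NU$. For $y=U^\top Rv$,
$$v^*Nv=y^*Wy,\qquad\|v\|_G^2=y^*Dy.\tag{D.1}$$
Multiplying $U$ on the left by a signed permutation matrix of determinant one preserves its law. Its only effect on $W$ is to change the order used in (6.1). So $W$ has the same law for every order. Reversing the order changes the sign of $W$, and therefore $\mathbb EW=0$.

We use concentration on $SO(n)$ [11, Theorem 5.17]. If $f$ is $L$-Lipschitz for the Frobenius norm, then
$$\mathbb P(|f-\mathbb Ef|\ge s)\le2e^{-(n-2)s^2/(24L^2)}.\tag{D.2}$$
We also use the standard net bound. The norm of a matrix with at most $k$ rows and columns is at most twice the maximum of its bilinear form over $81^k$ fixed pairs of unit vectors.

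**A typical event.** Let $\mathcal E$ be the event that $\|\tilde N\|\le C$ and $\frac12\le\tilde G_{ii}\le2$ for all $i$. We claim that $\mathbb P(\mathcal E^c)\le Ce^{-c\sqrt n}$.

For unit vectors $y,z$, the function $y^\top\tilde Gz$ is $2M$-Lipschitz and has mean $y^\top z$. So (D.2) handles the diagonal. With the net bound, it also shows that for disjoint index sets $I,I'$ of size at most $k$,
$$\|\tilde G_{II'}\|\le C\sqrt{(k+\sqrt n)/n}$$
except with probability $2e^{-\sqrt n}$.

Split $\{1,\dots,n\}$ recursively into halves, and apply this bound to the $n-1$ pairs of sibling intervals. The entries of $\tilde N$ that join siblings at depth $j$ form a block-diagonal matrix of norm at most $C(2^{-j/2}+n^{-1/4})$. Summing over $j\le\lceil\log_2n\rceil$ proves the claim.

On $\mathcal E$ we have $\lambda_1/2\le\lambda\le2\lambda_1$ and $1\le\Lambda\le2M$.

**Concentration for functions of $W$.** The map $U\mapsto\tilde N$ is $M$-Lipschitz for the Frobenius norm, and $\|\tilde N\|\le C$ on $\mathcal E$. So $\|W(U)-W(U')\|\le C\|U-U'\|_F$ for $U,U'\in\mathcal E$.

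Let $\phi$ be a real function that is $L$-Lipschitz for the spectral norm, with $\phi(0)=0$. Extend the restriction of $\phi(W)$ to $\mathcal E$ to a $CL$-Lipschitz function on $SO(n)$. Both $\phi(W)$ and the extension are bounded by $CL\sqrt n$. Their $L^2$ distance is therefore at most $CL\sqrt{n\,\mathbb P(\mathcal E^c)}\le L/\sqrt n$. Applying (D.2) to the extension gives, for all $s\ge0$,
$$\mathbb P\Big(\mathcal E\cap\Big\{|\phi(W)-\mathbb E\phi(W)|>\frac{Ls}{\sqrt n}\Big\}\Big)\le Ce^{-cs^2},\qquad\operatorname{Var}\phi(W)\le\frac{CL^2}n.\tag{D.3}$$

### D.2 The upper bound

Let $k_j=2^j\lceil r\rceil$. Let $I_0,I_1,\dots$ be the nonempty intersections of $\{1,\dots,n\}$ with $[1,k_0],(k_0,k_1],\dots$. Let $W_j$ be the principal submatrix of $W$ on $I_0\cup\dots\cup I_j$.

Apply (D.3) to bilinear forms of $W$, which have mean zero, and use the net bound. On $\mathcal E$, outside an event of probability $\sum_jCe^{-k_j}\le Ce^{-r}$, we get $\|W_j\|\le C\sqrt{k_j/n}$ for all $j$.

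Let $\mu_j=\min_{l\in I_j}\lambda_l$. For $y\in\mathbb C^n$, let $y_j$ be its restriction to $I_j$. Group the entries of $W$ by the later of their two blocks. Then
$$|y^*Wy|\le2\|y\|\sum_j\|W_j\|\,\|y_j\|\le\frac C{\sqrt n}\,\|y\|\,(y^*Dy)^{1/2}\Big(\sum_j\frac{k_j}{\mu_j}\Big)^{1/2}.$$

We have $k_0/\mu_0\le2r/\lambda_1$. For $j\ge1$, the block $I_{j-1}$ has at least $k_j/4$ elements, so $k_j/\mu_j\le4\sum_{l\in I_{j-1}}1/\lambda_l$. Hence $\sum_jk_j/\mu_j\le6r/\lambda_1$. By (D.1),
$$|v^*Nv|\le C\sqrt{r/n}\;\|v\|\,\|v\|_G/\sqrt\lambda.$$

Jensen's inequality gives $r/n\ge\lambda_1$. So $\theta_0=C\sqrt{r/n}$ is at least $\sqrt{\lambda\Lambda}$ for large $C$, and the order is $\theta_0$-balanced. Lemma 2 and Appendix C.4 give (3.1) and Corollary 2. The choice $\theta=\theta_0$ gives $K_\sigma\le C\kappa\sqrt{r/n}$.

### D.3 The lower bound

Let $\phi(W)=\|D^{-1/2}We_1\|$, which is $\lambda_1^{-1/2}$-Lipschitz. The matrix $D^{-1/2}WD^{-1/2}$ is normal, so its norm equals its numerical radius. Lemma 1 and (D.1) give, for every $\eta$,
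$$2K_\sigma(\eta)\ge\|D^{-1/2}WD^{-1/2}\|\ge\phi(W)/\sqrt{\lambda_1}.\tag{D.4}$$

We claim that $\mathbb EW_{l1}^2\ge c/n$ for each $l\ne1$. Define the antisymmetric array
$$c_{ij}=\tilde G_{ij}\,(U_{il}U_{j1}-U_{jl}U_{i1}).$$
Since $W$ has the same law for every order, $W_{l1}$ has the law of $\frac12\sum_{i>j}s_{ij}c_{ij}$. Here $s_{ij}$ are the signs in (6.1) for an independent uniform order.

For distinct $i,j,k$ we have $\mathbb Es_{ij}s_{ik}=1/3$, and the signs of disjoint pairs are uncorrelated. Therefore
$$\mathbb E_s\Big(\sum_{i>j}s_{ij}c_{ij}\Big)^2=\frac13\sum_{i>j}c_{ij}^2+\frac13\sum_i\Big(\sum_jc_{ij}\Big)^2\ge\frac13\sum_{i>j}c_{ij}^2.$$
It thus suffices to show that $\mathbb Ec_{ij}^2\ge c/n^3$ for $i\ne j$.

The fourth moments of Haar measure give
$$\mathbb E\tilde G_{ij}^2=\frac{\sum_k(\lambda_k-1)^2}{(n-1)(n+2)}\ge\frac cn,$$
and (D.2) gives $\mathbb E\tilde G_{ij}^4\le C/n^2$. By the Paley–Zygmund inequality, $|\tilde G_{ij}|\ge c/\sqrt n$ with probability at least some constant $c_1>0$.

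The law of $n(U_{il}U_{j1}-U_{jl}U_{i1})$ depends only on $n$. It converges to the law of the determinant of a $2\times2$ standard Gaussian matrix, which has no atom at zero. So, for large $n$, its absolute value exceeds a positive constant with probability at least $1-c_1/2$. The two events occur together with probability at least $c_1/2$, which proves the claim.

The claim yields
$$\mathbb E\phi(W)^2\ge\frac cn\sum_{l\ge2}\frac1{\lambda_l}=\frac{c(r-1)}{n\lambda_1}.$$
Since $r$ is large, the variance bound in (D.3) gives $\mathbb E\phi(W)\ge c\sqrt{r/(n\lambda_1)}$. By the tail bound in (D.3), $\phi(W)$ is at least half of this on $\mathcal E$, outside an event of probability $Ce^{-cr}$. Now (D.4) gives $K_\sigma(\eta)\ge c\kappa\sqrt{r/n}$ for all $\eta$. This proves Theorem 3. ∎

### D.4 Proof of Corollary 3

Let $Z$ be the $n\times d$ Gaussian matrix whose normalized rows are the $a_i$. Put $\tilde G=nZZ^\top/\|Z\|_F^2$. Conditional on its spectrum, $\tilde G$ has the law of $UDU^\top$. Each statement below holds with probability tending to one as $m\to\infty$.

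We have $\|Z\|_F^2\sim nd$ and $\|Z\|\le3\sqrt d$. By the Marchenko–Pastur law, the spectrum of $\tilde G$ has variance $n/d+o(1)$. So the hypotheses of Theorem 3 hold with an absolute constant $M$.

Let $s_n(Z)$ be the smallest singular value of $Z$. By [18, Theorem 1.1],
$$\mathbb P\big(s_n(Z)\le\varepsilon(\sqrt d-\sqrt{n-1})\big)\le(C\varepsilon)^{m+1}+e^{-cd}.$$
For an upper bound, append $m$ Gaussian rows to $Z$, which cannot decrease the $n$-th largest singular value. By [23, Theorem 1.2], the $(d-m)$-th largest singular value of a $d\times d$ standard Gaussian matrix is at most $Cm/\sqrt d$ with probability at least $1-Ce^{-cm^2}$, for $m\le d/2$. Thus $s_n(Z)\asymp m/\sqrt n$ and $\lambda_1\asymp(m/n)^2$.

Each diagonal entry of $(ZZ^\top)^{-1}$ has the law of $1/\chi^2_{m+1}$, and $\mathbb E|m/\chi^2_{m+1}-1|\to0$. Hence $\operatorname{tr}(ZZ^\top)^{-1}\sim n/m$, and
$$r=s_n(Z)^2\operatorname{tr}(ZZ^\top)^{-1}\asymp m.$$

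Theorem 3 now gives $\Lambda\asymp1$, $\kappa\asymp(n/m)^2$ and $\min_\eta K_\sigma\asymp\kappa\sqrt{m/n}\asymp\kappa^{3/4}$. The lower bounds for the other three methods follow from Theorem 2. ∎
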